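\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cD{\mathcal{D}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[A direct proof of strong solvability]
{A direct proof of strong solvability of It\^o's equations
with $D\sigma$ and $b$ in Morrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's theorem on existence and uniqueness
of admissible strong solutions of nondegenerate It\^o equations whose
drift and diffusion gradient are small in scale invariant Morrey norms.
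Two solutions are compared directly on dyadic time intervals. No chaos
expansion, Malliavin calculus, or derivative of a flow is used.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d_1\ge d\ge3$. Let $w_t$ be a $d_1$-dimensional Wiener
process relative to a complete filtration $\{\cF_t\}$ on
$(\Omega,\cF,P)$. Passing to $\cF_{t+}$, we take the filtration to be
right continuous. For Borel functions $\sigma$ and $b$ on $\bR^d$, with
values in $d\times d_1$ matrices and in $\bR^d$ respectively, consider
\begin{equation}\label{sde}
x_t=x_0+\int_0^t\sigma(x_s)\,dw_s+\int_0^tb(x_s)\,ds .
\end{equation}
A solution is \emph{strong} if it is adapted to the completed
filtration generated by $w$.

Krylov \cite{K} proved that, if $\sigma\sigma^*$ is uniformly elliptic
and $D\sigma$, $b$ are small in suitable Morrey norms, then \eqref{sde}
has a strong solution for every $x_0$, unique among the solutions that
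obey an occupation estimate. A typical case is
$|D\sigma|+|b|\le\eps/|x|$ with $x_0=0$. His proof builds on \cite{K21}
and was carried over to time dependent coefficients in \cite{K22}. It
expands $f(x_t)$ in Wiener chaos and controls the remainder through an
auxiliary diffusion in $\bR^{2d}$.

The other known method is compactness on Wiener space. It was used by
R\"ockner and Zhao \cite{RZ} and Kinzebulatov and Madou \cite{KM} for
constant $\sigma$, and by Boutiah and Kinzebulatov \cite{BK} for $b=0$.
The most economical version we know with both coefficients singular is
due to Luo and Zhao \cite{LZ}. They estimate the Jacobians and the
Malliavin derivatives of approximating flows, extract a strong limit,
and derive pathwise uniqueness from uniqueness in law. They also cover
time dependent form-bounded coefficients and construct a flow, which we
do not attempt.

We prove pathwise uniqueness directly. Let $L$ be the generator of
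\eqref{sde} and let $\partial_tu=Lu+b$, $u(0)=0$. Zvonkin's method
\cite{Zv} would take $x+u$ as a new variable, but here $Du$ is
unbounded. We never invert this map. We use only that, for every $t$,
the process $x_s+u(t-s,x_s)$ is a local martingale that ends at $x_t$.
As $t$ varies, this gives a Volterra inequality for the difference $z$
of two solutions, and then
\[
E\big(e^{-\Lambda}|z_{2t}|^m\mid\cF_t\big)\le e^6|z_t|^m ,
\]
where $E\Lambda$ is small uniformly in $t$. Thus, with high
probability, going from time $2^{-n}$ to time $1$ multiplies $|z|^m$ by
at most about $e^{7n}$. But $|z_{2^{-n}}|^m$ is at most of order
$2^{-nm/2}$, and for large $m$ the latter factor wins.

Several ingredients are borrowed. The semigroup of
Section~\ref{sec semi} is that of \cite{K}, moved to uniformly local
spaces like those of \cite{XXZZ}. Replacing the drift integral by a
stochastic integral is the It\^o--Tanaka trick of \cite{FGP}. Random
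exponential weights are used in \cite{FF}, following \cite{Ve}, and
maximal functions replace Lipschitz constants in \cite{CD,Zh}. The
passage to time zero imitates Nagumo's uniqueness criterion for
ordinary equations \cite{Na}. We have not seen Lemma~\ref{lem step} or
its dyadic iteration elsewhere.

Our smallness constant depends on the exponent in the occupation
estimate. This dependence is present in the proof in \cite{K} but is
not listed in the statement there. Remark~\ref{rem p} says exactly what
is and is not claimed.

Finally, some notation. We write $B_\rho(y)$ for the open ball of
radius $\rho$ about $y$, $B_\rho=B_\rho(0)$, and $\fint$ for an
average. Matrices and tensors carry the Euclidean norm. The space
$W^{1,2}_p$ consists of the functions with
$v,Dv,D^2v,\partial_tv\in L_p$. We set
\[
a=\sigma\sigma^*,\qquad L_0=\tfrac12a^{ij}D_{ij},\qquad L=L_0+b^iD_i .
\]
Unless stated otherwise, $N$ denotes constants depending only on the
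numbers $d,\delta,q,q_0,p$ introduced below. ``Small $\eps$'' means
that $N\eps\le1$ for such a constant $N\ge1$.

\section{Main result}

Fix $\delta\in(0,1)$, $R_0\in(0,\infty)$, and exponents
\[
2<q_0\le d,\qquad d/2+1<p<q\le d .
\]

\begin{definition}\label{def}
A solution of \eqref{sde} is \emph{admissible} if for all finite $T,R$
there is a constant $C$ such that
\begin{equation}\label{adm}
E\int_0^Tf(t,x_t)\,dt\le C\|f\|_{L_p((0,T)\times\bR^d)}
\end{equation}
for all Borel $f\ge0$ that vanish for $|x|>R$.
\end{definition}

By H\"older's inequality, \eqref{adm} with a smaller exponent in place
of $p$ also implies admissibility.

\begin{assumption}\label{ass}
The eigenvalues of $a(x)$ belong to $[\delta,\delta^{-1}]$ for all $x$.
There are numbers $\|b\|$ and $\|D\sigma\|$ such that, for every ball
$B$ of radius $\rho\le R_0$,
\[
\Big(\fint_B|b|^q\,dx\Big)^{1/q}\le\frac{\|b\|}\rho,\qquad
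\Big(\fint_B|D\sigma|^{q_0}\,dx\Big)^{1/q_0}\le\frac{\|D\sigma\|}\rho .
\]
We put $\eps=\|b\|+\|D\sigma\|$.
\end{assumption}

\begin{theorem}\label{main}
There is $N_0=N_0(d,\delta,q,q_0,p)\ge1$ such that, if
Assumption~\ref{ass} holds and $N_0\eps\le1$, then for every
$x_0\in\bR^d$ the following is true.

(i) Equation \eqref{sde} has a strong solution. It satisfies
\eqref{adm} with every exponent in $(d/2+1,\infty)$ and with no
restriction on the support of $f$.

(ii) Every admissible solution is indistinguishable from this one and,
in particular, is strong.
\end{theorem}

\begin{remark}\label{rem p}
This is Theorem 2.5 of \cite{K}, without the hypotheses $b\in L_q$ and
$q>d_0(d,\delta)$ made there, and with the exponent of admissibility
made explicit.

In \cite[Definition 2.1]{K} that exponent may be any number in
$(d/2+1,q)$, and it is not listed among the arguments of $N_0$. The
proof in \cite{K}, however, treats one exponent. Its Section 5 needs
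the $L_p$-semigroup at the exponent of admissibility. The smallness
condition that provides this semigroup \cite[Theorem 3.6]{K} depends on
$p$, and in Section 7 it is verified only for $p_*=(d/2+1+q)/2$.

With $p=p_*$ our $N_0$ depends only on $d,\delta,q,q_0$, and
Theorem~\ref{main} gives all that this proof gives. Every larger $p<q$
is covered too, with its own $N_0$. We do not prove that one $N_0$
serves all $p<q$ simultaneously in (ii), as the literal wording of
\cite{K} asserts, and we do not know whether this is true.
\end{remark}

From now on Assumption~\ref{ass} is in force and $\eps$ is small. Set
$r_0=\min(p,1+q_0/2)$, so that $2<r_0<q_0$. Fix $m\ge44$ so large that
\[
r:=\frac{2m}{m-2}<r_0,\qquad\text{and put}\quad
\theta:=\frac{r_0}r\in(1,p/2).
\]
Also fix $\theta=p_1<\dots<p_k=p$ with $1/p_i-1/p_{i+1}<2/d$.

\section{A semigroup in uniformly local spaces}\label{sec semi}

In this section $R_0\ge1$. Let $U_s$ and $U^2_s$ be the Banach spaces
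with norms
\[
[f]_s=\sup_y\|f\|_{L_s(B_1(y))},\qquad
[v]_{2,s}=[v]_s+[Dv]_s+[D^2v]_s .
\]
They decrease as $s$ grows, and $[b]_q+[D\sigma]_{q_0}\le N\eps$. By
Sobolev's theorem $U^2_{p_i}$ embeds into $U_{p_{i+1}}$, and $U_p^2$
embeds into the space of bounded continuous functions.

We quote two standard estimates. The first is Fefferman's inequality in
the form given in \cite{CF}.

\begin{theorem}\label{thm CF}
Let $1<s<\kappa\le d$. Suppose that
$(\fint_B|h|^\kappa dx)^{1/\kappa}\le K/\rho$ for all $\rho>0$ and all
balls $B$ of radius $\rho$. Then
$\|hv\|_{L_s}\le N(d,s,\kappa)K\|Dv\|_{L_s}$ for compactly supported
$v\in W^1_s$.
\end{theorem}

The restrictions of $b$ and $D\sigma$ to $B_2(y)$ satisfy this
hypothesis with $K=N\eps$ and $\kappa=q$, $\kappa=q_0$ respectively.
Cutting $v$ off outside $B_2(y)$, we get for $s=p_1,\dots,p_k$
\begin{equation}\label{feff}
[\,|b|v]_s\le N\eps([v]_s+[Dv]_s),\qquad
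[\,|D\sigma|v]_{r_0}\le N\eps([v]_{r_0}+[Dv]_{r_0}).
\end{equation}

The second is the parabolic Calder\'on--Zygmund estimate. It is the
unweighted case of \cite[Theorem 6.3]{DK}.

\begin{theorem}\label{thm DK}
For $s\in(1,\infty)$ there are $\kappa_0,\lambda_0,N>0$, depending only
on $d,\delta,s$, such that, if $\fint_B|a-\fint_Ba|\le\kappa_0$ for all
balls of radius at most $1$, then for $\lambda\ge\lambda_0$ and
$\psi\in W^{1,2}_s(\bR^{d+1})$
\[
\|\partial_t\psi\|_{L_s}+\lambda\|\psi\|_{L_s}+\|D^2\psi\|_{L_s}
\le N\|(\partial_t+\lambda-L_0)\psi\|_{L_s}.
\]
\end{theorem}

By Poincar\'e's inequality the mean oscillation of $a$ on such balls is
at most $N\eps$. So the theorem applies for $s=p_1,\dots,p_k$.

\begin{lemma}\label{lem semi}
For $s=p_1,\dots,p_k$ the operator $L$ with domain $U_s^2$ generates an
analytic semigroup $T_t$ in $U_s$. These semigroups agree with each
other, and for $t\in(0,1]$
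\begin{equation}\label{semi}
[T_tf]_s+t[T_tf]_{2,s}\le N[f]_s,\qquad \sup|T_1f|\le N[f]_\theta .
\end{equation}
For $h\in U_p$ and $t\le1$ the function
$u_h(t)=\int_0^tT_\tau h\,d\tau$ satisfies
\begin{equation}\label{duh}
\partial_tu_h=Lu_h+h,\qquad
[u_h(t)]_{2,p}+[\partial_tu_h(t)]_p\le N[h]_p .
\end{equation}
If $f\in U^2_p$, then $T_tf=f+u_{Lf}(t)$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm DK} to the real and imaginary parts of
$\chi(t/n)e^{i\tau t}v(x)$, where $0\ne\chi\in C_0^\infty(\bR)$, and
let $n\to\infty$. This standard device gives
\[
|\lambda|\,\|v\|_{L_s}+\|D^2v\|_{L_s}\le N\|(\lambda-L_0)v\|_{L_s},
\qquad \operatorname{Re}\lambda\ge\lambda_0,\quad v\in W_s^2 .
\]
For $v\in U^2_s$ use this with $\zeta(\cdot-y)v$, where
$\zeta\in C_0^\infty(B_2)$ equals $1$ on $B_1$, and take the supremum
over $y$. By \eqref{feff},
\[
|\lambda|[v]_s+[D^2v]_s\le N[(\lambda-L)v]_s+N\eps[D^2v]_s
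+N([Dv]_s+[v]_s).
\]
Since $\eps$ is small and $[Dv]_s\le\eta[D^2v]_s+N(\eta)[v]_s$ for any
$\eta>0$, after increasing $\lambda_0$ we obtain
\begin{equation}\label{res}
|\lambda|[v]_s+[v]_{2,s}\le N[(\lambda-L)v]_s,\qquad
\operatorname{Re}\lambda\ge\lambda_0 .
\end{equation}
The same holds for all convex combinations of $L$ and $\Delta/2$. The
operator $\lambda-\Delta/2$ maps $U_s^2$ onto $U_s$, because its
inverse is convolution with an integrable kernel and interior estimates
apply. By the method of continuity, $\lambda-L:U^2_s\to U_s$ is
invertible. By uniqueness its inverses for different $s$ agree.

We now use basic facts about analytic semigroups that do not require a
dense domain \cite[Propositions 2.1.1, 2.1.4, 2.1.11]{Lu}. The bound
\eqref{res} makes $L$ sectorial. Hence $T_t$ is smooth in $t>0$,
commutes with $L$, and for $t\le1$ satisfies
\[
[T_tf]_s+t[LT_tf]_s\le N[f]_s,\qquad L\int_0^tT_\tau f\,d\tau=T_tf-f .
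\]
Together with \eqref{res} this gives all the assertions except the
bound on $\sup|T_1f|$. For that one write $T_1=(T_{1/k})^k$. The
successive factors map $U_{p_1}$ to $U_{p_2}$, then to $U_{p_3}$, and
so on, and the last one maps $U_p$ to bounded functions.
\end{proof}

Now let $u=u_b$, defined componentwise, and $V(t)=(I+Du(t))\sigma$.

\begin{lemma}\label{lem g}
There is a Borel function $g\ge0$ with $[g]_{r_0}\le N\eps$ such that,
for each $t\in(0,1]$ and all $x,y$ outside a null set depending on $t$,
\[
|u(t,x)-u(t,y)|+|V(t,x)-V(t,y)|\le t^{-1/(2m)}\big(g(x)+g(y)\big)|x-y| .
\]
\end{lemma}

\begin{proof}
Put $\cD v=\big(Dv,\,D(Dv\,\sigma)\big)$. By the product rule and
\eqref{feff} we have $[\cD v]_{r_0}\le N[v]_{2,p}$. So \eqref{duh} and
\eqref{semi} give $[\cD u(1)]_{r_0}\le N\eps$ and
$[\cD T_\tau b]_{r_0}\le N\eps/\tau$. Therefore the function
\[
H=|D\sigma|+|\cD u(1)|+\int_0^1\tau^{1/(2m)}|\cD T_\tau b|\,d\tau
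\]
satisfies $[H]_{r_0}\le N\eps$. Since
$u(t)=u(1)-\int_t^1T_\tau b\,d\tau$, we have
\[
|Du(t)|+|DV(t)|\le2t^{-1/(2m)}H\quad\text{a.e.}
\]

Let $M$ be the Hardy--Littlewood maximal operator. Any
$f\in W^1_{1,\mathrm{loc}}$ satisfies
$|f(x)-f(y)|\le N(d)|x-y|\big(M|Df|(x)+M|Df|(y)\big)$ for $x,y$ outside
a null set (see \cite{Ha}). Thus we can take $g=NMH$. On $B_1(y)$ we
have $MH\le M(HI_{B_2(y)})+N[H]_{r_0}$, so the maximal theorem gives
$[g]_{r_0}\le N\eps$.
\end{proof}

\section{Some properties of admissible solutions}

In this section and the next, $x_0$ may be any $\cF_0$-measurable
random vector. If $x_t$ is an admissible solution, then so is
$x_{t_0+t}$, relative to the shifted filtration and Wiener process.
Also, $\rho^{-1}x_{\rho^2t}$ is an admissible solution for the
coefficients $\sigma(\rho x)$ and $\rho b(\rho x)$. These satisfy
Assumption~\ref{ass} with the same $\delta$ and $\eps$, and with
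$R_0/\rho$ in place of $R_0$.

\begin{lemma}[It\^o's formula]\label{lem ito}
Let $R_0\ge1$ and let $x_t$ be admissible. Let $v$ be continuous on
$[t_1,t_2]\times\bR^d$ and belong to $W^{1,2}_p((t_1,t_2)\times B_R)$
for every $R$. Then on $[t_1,t_2]$
\[
dv(t,x_t)=(\partial_t+L)v(t,x_t)\,dt+(Dv\,\sigma)(t,x_t)\,dw_t .
\]
\end{lemma}

\begin{proof}
By cutting $v$ off and stopping, we may assume that $v$ vanishes for
large $|x|$. Take smooth $v_n\to v$ in $W^{1,2}_p$, all vanishing
outside one ball. Since $p>d/2+1$, the parabolic embedding theorem
\cite[Lemma II.3.3]{LSU} shows that $v_n\to v$ uniformly and
$Dv_n\to Dv$ in $L_{2p}$. By \eqref{feff}, $Lv_n\to Lv$ in $L_p$. Hence
\eqref{adm} lets us pass to the limit in It\^o's formula for $v_n$. The
Lebesgue integrals converge in $L_1(P)$ and the stochastic ones in
$L_2(P)$.
\end{proof}

\begin{lemma}\label{lem dens}
Let $x_t$ be admissible, $t>0$, and $\rho=\min(\sqrt t,R_0)$. Then for
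Borel $f\ge0$
\begin{equation}\label{dens}
Ef(x_t)\le N\sup_y\Big(\fint_{B_\rho(y)}f^\theta\,dx\Big)^{1/\theta}.
\end{equation}
In particular, $x_t$ has a density. The constant $N$ does not depend on
the constants in Definition~\ref{def}.
\end{lemma}

\begin{proof}
Shifting time we may assume that $t=\rho^2$, and rescaling we may
assume that $t=1$ and $R_0\ge1$. Let $f\in C_0^\infty$. By
Lemmas~\ref{lem semi} and \ref{lem ito}, $T_{1-s}f(x_s)$,
$0\le s\le1$, is a bounded local martingale. So
\[
|Ef(x_1)|=|ET_1f(x_0)|\le N[f]_\theta .
\]
It follows that $x_1$ has a density in $L_{\theta/(\theta-1)}$.
Mollification does not increase $[f]_\theta$, so the estimate extends
to bounded Borel $f$ with bounded support. Monotone convergence gives
the general case.
\end{proof}

We record two consequences. Since $3\theta/2<q$,
\begin{equation}\label{drift}
E|b(x_t)|^\beta\le N\min(\sqrt t,R_0)^{-\beta},\qquad\beta=1,\ 3/2 .
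\end{equation}
Next, for $s>d/2+1$ estimate \eqref{dens} gives
$Ef(t,x_t)\le N\rho^{-d/s}\|f(t,\cdot)\|_{L_s}$. By H\"older's
inequality in $t$,
\begin{equation}\label{occ}
E\int_0^Tf(t,x_t)\,dt\le C\|f\|_{L_s((0,T)\times\bR^d)},
\end{equation}
where $C$ depends only on $s,T,R_0$ and $d,\delta,q,q_0,p$.

\section{The distance between two solutions}

Let $x_t$ and $y_t$ be admissible solutions with the same filtration
and Wiener process, and let $z_t=x_t-y_t$.

\begin{lemma}\label{lem step}
For each $t_0\in(0,R_0^2]$ there is an $\cF_{2t_0}$-measurable
$\Lambda\ge0$ such that
\[
E\Lambda\le N\eps,\qquad
E\big(e^{-\Lambda}|z_{2t_0}|^m\mid\cF_{t_0}\big)\le e^6|z_{t_0}|^m .
\]
\end{lemma}

\begin{proof}
By scaling we may assume that $t_0=1$ and $R_0\ge1$. With $g$ from
Lemma~\ref{lem g} put
\[
G_s=g(x_s)+g(y_s),\qquad A_t=\int_1^t(mG_s)^r\,ds,\qquad
\Lambda=mG_1+A_2 .
\]
Since $r\theta=r_0$, Lemma~\ref{lem dens} gives
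$EG_s^r\le N[g]_{r_0}^r\le N\eps^r$ for $s\in[1,2]$. Hence
$E\Lambda\le N\eps$.

Fix $t\in(1,2]$ and for $s\in[1,t]$ define
\[
\xi_s=z_s+u(t-s,x_s)-u(t-s,y_s).
\]
Then $\xi_t=z_t$. By \eqref{duh} the function $x+u(t-s,x)$ is
annihilated by $\partial_s+L$. So Lemma~\ref{lem ito} gives
\[
d\xi_s=\Sigma_s\,dw_s,\qquad\Sigma_s=V(t-s,x_s)-V(t-s,y_s).
\]
Since $x_s$ and $y_s$ have densities, Lemma~\ref{lem g} shows that,
almost surely and for almost all $s$,
\[
|\xi_1|^m\le(t-1)^{-1/2}e^{mG_1}|z_1|^m,\qquad
|\Sigma_s|\le(t-s)^{-1/(2m)}G_s|z_s| .
\]
The drift of $|\xi_s|^m$ is at most $m^2|\xi_s|^{m-2}|\Sigma_s|^2$. By
Young's inequality with exponents $m/(m-2)$ and $m/2$,
\[
m^2G_s^2|\xi_s|^{m-2}\cdot(t-s)^{-1/m}|z_s|^2
\le(mG_s)^r|\xi_s|^m+(t-s)^{-1/2}|z_s|^m .
\]
The first term on the right is cancelled by the weight $e^{-A}$. Thus,
for a continuous local martingale $\mu$,
\begin{equation}\label{super}
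d\big(e^{-A_s}|\xi_s|^m\big)\le(t-s)^{-1/2}e^{-A_s}|z_s|^m\,ds+d\mu_s .
\end{equation}

Take $\Gamma\in\cF_1$ with $c:=EI_\Gamma|z_1|^m<\infty$. Let
$\tau_n=\inf\{s\ge1:|z_s|\ge n\}$ and
\[
\phi(s)=E\,I_\Gamma I_{s<\tau_n}e^{-mG_1-A_s}|z_s|^m\le n^m .
\]
Note that $\phi$ does not depend on the terminal time $t$ used to
define $\xi$. Integrate \eqref{super} over $[1,t\wedge\tau_n]$,
multiply by $I_\Gamma e^{-mG_1}$, and take expectations, localizing
$\mu$ and using Fatou's lemma. Since $\xi_t=z_t$, we obtain
\[
\phi(t)\le c(t-1)^{-1/2}+\int_1^t(t-s)^{-1/2}\phi(s)\,ds,
\qquad1<t\le2 .
\]
Substitute this inequality into itself and use
$\int_\tau^t(t-s)^{-1/2}(s-\tau)^{-1/2}ds=\pi$ to get
\[
\phi(t)\le c(t-1)^{-1/2}+\pi c+\pi\int_1^t\phi(s)\,ds .
\]
By Gronwall's lemma $\int_1^2\phi\,ds\le(2+\pi)e^\pi c$, and therefore
\[
\phi(2)\le\big(1+\pi+\pi(2+\pi)e^\pi\big)c\le e^6c .
\]
Letting $n\to\infty$ gives
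$EI_\Gamma e^{-\Lambda}|z_2|^m\le e^6EI_\Gamma|z_1|^m$, as required.
\end{proof}

The factor $e^6$ does not depend on $m$, which makes the following
iteration work.

\begin{lemma}\label{lem half}
If $x_0=y_0$, then $P(z_T\ne0)\le1/2$ for every $T\in(0,R_0^2]$.
\end{lemma}

\begin{proof}
Let $t_j=2^{-j}T$. Let $\Lambda_j$ be given by Lemma~\ref{lem step} for
the interval $[t_j,t_{j-1}]$, and put $S_n=\Lambda_1+\dots+\Lambda_n$.
Conditioning successively on $\cF_{t_1},\dots,\cF_{t_n}$, we find
\[
E\big(e^{-S_n}|z_T|^m\mid\cF_{t_n}\big)\le e^{6n}|z_{t_n}|^m .
\]
Hence for every $\eta>0$
\[
P(|z_T|>\eta)\le P(S_n>n)+P\big(|z_{t_n}|>2^{-n/4}\big)
+\eta^{-m}\big(e^72^{-m/4}\big)^n .
\]
The first term on the right is at most $ES_n/n\le N\eps\le1/2$. The
second tends to zero, because $E|z_t|\le N\sqrt t$ for $t\le R_0^2$ by
\eqref{drift} and the boundedness of $\sigma$. The third tends to zero
because $m\ge44$ and $e^7<2^{11}$. Now let $n\to\infty$ and then
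$\eta\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We choose $N_0$ so that the finitely many smallness conditions used
above and below hold both for $\delta$ and for $\delta/2$. Weak
existence is obtained by the usual compactness argument, as in
\cite{K}.

\begin{lemma}\label{lem weak}
For each $x_0\in\bR^d$ equation \eqref{sde} has an admissible solution
on some probability space.
\end{lemma}

\begin{proof}
Let $\sigma_n$ and $b_n$ be the mollifications of $\sigma$ and $b$ at
scale $1/n\le R_0$. They are bounded together with all their
derivatives. By Minkowski's inequality they obey the same Morrey
bounds. By Poincar\'e's inequality, for each $x$ there is
$y\in B_{1/n}(x)$ with $|\sigma_n(x)-\sigma(y)|\le N\eps$. Thus
Assumption~\ref{ass} holds for $\sigma_n,b_n$ with $\delta/2$ in place
of $\delta$.

The corresponding solutions $x^n_t$ are admissible, by the classical
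Gaussian upper bound for smooth coefficients. So they satisfy
\eqref{drift} (with $b_n$) and \eqref{occ} uniformly in $n$. Their
martingale parts have bounded diffusion coefficients. By \eqref{drift}
with $\beta=3/2$, their drift parts are bounded in probability in
$C^{1/3}[0,T]$ for every $T$. Hence a subsequence converges in law to a
continuous process $x_t$. Estimate \eqref{occ} passes to $x_t$ for
continuous $f$ with compact support, and then for all Borel $f\ge0$. In
particular, $\int_0^T|b(x_t)|\,dt<\infty$ a.s.

Let $\varphi\in C_0^\infty$ and let $L_n$ be the generator of $x^n$.
Then $L_n\varphi\to L\varphi$ in $L_p$. By \eqref{occ} we can replace
both $L_n\varphi$, for large $n$, and $L\varphi$ by one continuous
function with compact support, making an arbitrarily small error in the
mean of the time integrals. Consequently
$\varphi(x_t)-\int_0^tL\varphi(x_s)\,ds$ is a martingale. Therefore
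\[
\mu_t=x_t-x_0-\int_0^tb(x_s)\,ds
\]
is a continuous local martingale with bracket $\int_0^ta(x_s)\,ds$.
With an independent $d_1$-dimensional Wiener process $w'$ set
\[
dw_t=(\sigma^*a^{-1})(x_t)\,d\mu_t+(I-\sigma^*a^{-1}\sigma)(x_t)\,dw'_t .
\]
By L\'evy's theorem $w$ is a Wiener process, and
$\sigma(x_t)\,dw_t=d\mu_t$.
\end{proof}

\begin{lemma}\label{lem uniq}
Two admissible solutions with the same filtration, Wiener process, and
initial value are indistinguishable.
\end{lemma}

\begin{proof}
Let $z_t$ be their difference, $0<T\le R_0^2$, $t_j=2^{-j}T$, and
\[
\Gamma=\{z_{t_j}\ne0\text{ for all large }j\}\in\bigcap_{t>0}\cF_t=\cF_0 .
\]
By Lemma~\ref{lem step}, $z_{t_j}=0$ implies $z_{t_{j-1}}=0$ a.s. So
$\{z_T\ne0\}\subset\Gamma$ up to a null set.

Suppose that $P(\Gamma)>0$. Since $\Gamma\in\cF_0$, under
$P(\,\cdot\mid\Gamma)$ the process $w$ is still a Wiener process and
both solutions are still admissible. Lemma~\ref{lem half} then gives
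$P(z_{t_j}\ne0\mid\Gamma)\le1/2$ for all $j$. But these probabilities
tend to $1$ by the definition of $\Gamma$. Hence $P(\Gamma)=0$ and
$z_T=0$ a.s.

By continuity $z$ vanishes on $[0,R_0^2]$. We now shift time by $R_0^2$
and repeat.
\end{proof}

To finish, we apply the Yamada--Watanabe theorem \cite{YW} to
Lemmas~\ref{lem weak} and \ref{lem uniq}. Its proof (see
\cite[Section 5.3.D]{KS}) places two weak solutions on one space with a
common Wiener process without changing their laws. Admissibility
depends only on the law of the solution, so the theorem holds within
the admissible class. It yields a nonanticipating measurable map $\Phi$
such that $\Phi(w)$ is an admissible solution for any
$d_1$-dimensional Wiener process $w$. This solution is strong and
satisfies \eqref{occ}, which proves (i). By Lemma~\ref{lem uniq} every
admissible solution driven by $w$ is indistinguishable from $\Phi(w)$,
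which proves (ii). \qed

\end{document}
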